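# Regular grammars for graphs of every bounded tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give three conditions on the individual rules of a hyperedge-replacement grammar. The grammars satisfying them generate exactly the recognizable, equivalently CMSO-definable, sets of graphs of bounded tree-width. Such a syntax was previously known only up to tree-width 2. Without modular counting, the grammars generate exactly the MSO-definable sets. For every fixed width they have singly exponential recognizers, and inclusion of a context-free language in a regular one is EXPTIME-complete. A weaker condition, which extends Chomsky's non-self-embedding condition, characterizes the recognizable sets of tree-width at most $k$ with optimal width. The main tool is a tree decomposition of width $O(k^2)$ in which the part of the graph between any node and any of its descendants is connected.

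## 1. Introduction

Right-linear grammars generate exactly the recognizable sets of words. For graphs, the role of context-free grammars is played by hyperedge-replacement (HR) grammars, whose languages have bounded tree-width. For sets of bounded tree-width, recognizability equals definability in counting monadic second-order logic (CMSO), by theorems of Courcelle [9] and of Bojańczyk and Pilipczuk [2]. These theorems do not say which grammars generate the recognizable sets. The best previous results on that question are as follows.

- Courcelle [10] introduced regular graph grammars in 1991. They generate only CMSO-definable sets, but not all those of bounded tree-width.
- Chimes, Iosif and Zuleger [7] extended them to capture the CMSO-definable sets of bounded *embeddable* tree-width, where the decomposition tree must lie inside the graph. Such decompositions have unbounded width already on graphs of tree-width 2 [1].
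- Doumane [12] gave regular expressions for tree-width 2. Bozga, Iosif and Zuleger [4] gave regular grammars for tree-width 2, a fragment capturing MSO, and a 2EXPTIME inclusion algorithm. They state the case of tree-width $k\ge3$ as an open problem.
- The same authors later obtained singly exponential recognizers and EXPTIME-complete inclusion for series-parallel graphs, and asked again about tree-width beyond 2 [5]. They also gave algebras for two subclasses of tree-width 3 [6].

We solve the problem for every $k$, for hypergraphs that need not be connected (Theorems 1 and 3). We also obtain the optimal complexity of inclusion at every fixed width (Theorem 2).

The formats of [7, 10] connect the vertices of a rule through terminal edges. We allow connections through nonterminal edges too, provided that no single nonterminal edge is indispensable. No canonical decomposition of highly connected graphs is needed.

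## 2. Definitions and results

### Graphs

A *graph* is a finite hypergraph with edge labels from a fixed finite ranked alphabet of *terminals*. Each edge is attached to a nonempty sequence of vertices. Parallel edges are allowed.

The *elements* of a graph are its vertices and edges. **Paths, connectivity, components and neighbourhoods $N(\cdot)$ always refer to the incidence graph.** In particular, $G-S$ deletes only the elements of $S$.

A *region* is a connected set $C$ of elements that contains a vertex and contains every edge incident with one of its vertices. Thus $N(C)$ consists of vertices. If $S$ is a set of vertices, each component of $G-S$ is a region or a single edge.

A graph may have *ports*, which are distinct named vertices. Its other vertices are *inner*. The graph $A\parallel B$ is the disjoint union of $A$ and $B$ with equally named ports identified. We write $A^m$ for the parallel composition of $m$ copies of $A$, and $A\oplus B$ for $A\parallel B$ with all port names forgotten.

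Let $L$ be a set of graphs without ports. For graphs $A,A'$ with ports $1,\dots,r$, write $A\equiv_L A'$ if
$$A\oplus B\in L\iff A'\oplus B\in L\qquad\text{for all $B$ with these ports.}$$
This equivalence is compatible with substituting graphs for edges. The set $L$ is *recognizable* if $\equiv_L$ has finitely many classes for each $r$. This is the usual HR-recognizability [11]. It is *aperiodic* if for each $r$ there is $\omega$ such that $A^\omega\equiv_L A^{\omega+1}$ for all $A$ with $r$ ports.

Formulas may quantify over sets of vertices and edges. We use the following known result.

**Fact.** *A set of bounded tree-width is CMSO-definable iff it is recognizable* ([9, 2]; see [14] for hypergraphs). *It is MSO-definable iff it is recognizable and aperiodic* [4].

The second statement is formulated in [4] for each algebra of bounded tree-width. For $r$ ports and tree-width $k$, apply it with the bound $k+r$.

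### Grammars

A *grammar* has finitely many ranked nonterminals, rules $X\to H$, and axioms. Rank $0$ is allowed. The *body* $H$ of a rule is a graph with ports $1,\dots,\operatorname{rank}(X)$ whose edges are labelled by terminals or nonterminals. Each nonterminal edge is attached to distinct vertices. An *axiom* is a body without ports.

Each edge of a body is either *plain*, or *starred* with a *period* $q\ge1$. An *instance* of the body replaces each starred edge by parallel copies whose number is a multiple of $q$, possibly zero. Stars abbreviate the parallel iteration rules of [4, 10], so these are ordinary HR grammars.

A grammar is *aperiodic* if all periods are $1$. Its *width* is the largest number of vertices in a body or axiom. Its *size* counts periods in unary.

A *derivation* is a finite rooted tree. The root carries an instance of an axiom. The children of a node correspond bijectively to the nonterminal edges of its instance, and carry instances of rules for their labels. Substituting each child for its edge gives the derived graph. Every element of that graph is *created* at one node, as an inner vertex or a terminal edge. For a non-root node $x$, let $C_x$ be the set of elements created at or below $x$.

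A set of edges of a body *links* the inner vertices if any two inner vertices are joined by a path using only inner vertices and those edges.

**Definition.** In a *regular* grammar, each nonterminal of positive rank has a specified nonempty set of *active* positions, and the body of every rule satisfies the following.

- **(R0)** There is an inner vertex. Every edge is incident with an inner vertex. Every port is incident with a plain edge. The plain edges link the inner vertices.
- **(R1)** The active positions of every nonterminal edge are attached to inner vertices.
- **(R2)** For every nonterminal edge $e$, the plain edges other than $e$ link the inner vertices. If there are ports, one of these edges is incident with an active port.

Axioms are unrestricted. The conditions can be checked rule by rule in polynomial time. Here are some examples, with the first position active.

| Rule | Regular? |
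|---|---|
| $X(p,t)\to a(p,v),\ X(v,t)$ | yes (right-linear) |
| $X(p,t)\to a(p,u),\ X(u,v),\ b(v,t)$ | no (the rule for $a^nb^n$) |
| $X(p,t)\to X(v,p),\ X(v,t)$ | no |
| $X(p,t)\to X(v,p),\ X(v,p),\ X(v,t)$ | yes |

### Results

**Theorem 1.** *For a set $L$ of graphs, the following are equivalent.*

1. *$L$ is generated by a regular grammar.*
2. *$L$ is recognizable and has bounded tree-width.*
3. *$L$ is CMSO-definable and has bounded tree-width.*

*Aperiodic regular grammars generate exactly the MSO-definable sets of bounded tree-width. In both cases, width $6(k+1)^2$ suffices for sets of tree-width at most $k$.*

An *$\ell$-term* is an HR term with port names in $\{1,\dots,\ell\}$. Its constants are edgeless or single-edge graphs all of whose vertices are ports. Its operations are $\parallel$, permuting names, and forgetting one name. An *HR grammar over $\ell$ names* is a regular tree grammar of $\ell$-terms.

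**Theorem 2.** *Given $\ell$ and a regular grammar $\Gamma$ of size $n$ and width $w$, one can construct a deterministic bottom-up tree automaton that accepts exactly the $\ell$-terms with value in $L(\Gamma)$. The construction takes time exponential in $n^{O(\ell)}2^{\operatorname{poly}(w,\ell)}$.*

*Inclusion of the language of an HR grammar over $\ell$ names in $L(\Gamma)$ is EXPTIME-complete for all fixed $w,\ell\ge2$, with hardness over a suitable fixed alphabet. It is in 2EXPTIME when $w$ and $\ell$ are part of the input.*

For the optimal width we weaken regularity. A *loop* consists of a non-root node $x$ of a derivation and a proper descendant $y$ with the same nonterminal. The loop is *disconnected* if all elements of $C_x\setminus C_y$, and some ports of $x$, can be coloured red or blue so that:

- both colours occur in $C_x\setminus C_y$;
- no red element is incident with a blue one;
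- for each $i$, the $i$th ports of $x$ and $y$ have the same colour or are both uncoloured.

A grammar is *loop-connected* if it satisfies (R0) and has no disconnected loop. On words, a disconnected loop is a derivation $X\Rightarrow^+uXv$ with $u,v$ nonempty. The next result is therefore a graph analogue of Chomsky's theorem on non-self-embedding grammars [8], and of Ochmański's theorem on traces [15].

**Theorem 3.** *For every $k$, loop-connected grammars of width at most $k+1$ generate exactly the CMSO-definable sets of graphs of tree-width at most $k$. The aperiodic ones generate exactly the MSO-definable such sets.*

## 3. Regular decompositions

A *decomposition* of $G$ is a rooted forest in which each node $x$ has a region $C_x$ and a nonempty set $Z_x$ of vertices of $C_x$. The regions of the roots are the components of $G$. The regions of the children of $x$ are those components of $C_x-Z_x$ that are regions. The *bags* $N(C_x)\cup Z_x$ form a tree decomposition.

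The decomposition is *regular* if, for every node $x$ and child $y$:

- $C_x\setminus C_y$ is connected;
- if $x$ has a parent $p$, then $C_x\setminus C_y$ contains an edge incident with $Z_p$.

Consecutive differences along a branch are then adjacent. Hence $C_x\setminus C_y$ is connected for *every* proper descendant $y$ of $x$.

**Theorem 4.** *Every graph of tree-width at most $k$ has a regular decomposition with $|Z_x|\le k+1$ and all bags of size at most $6(k+1)^2$.*

Put $h=k+1$. For ordinary graphs, the first lemma follows from a theorem of Fraigniaud and Nisse [13]. We prove it by an extremal argument in the style of Thomas [18].

**Lemma 5.** *A connected graph $H$ of tree-width at most $k$ has a tree decomposition with nonempty bags of size at most $h$ and the following property. If a region $P$ is a component of $H-\beta$ for a bag $\beta$, then $H-P$ is connected.*

*Proof.* Among tree decompositions with bags of size at most $h$, minimize $(n_h,\dots,n_0)$ lexicographically, where $n_i$ counts the bags of size $i$. No bag is contained in an adjacent bag, and hence none is empty.

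Take $\beta$ and $P$ as in the statement. The bags meeting $P$ lie in one branch of the tree at $\beta$, and the first bag of that branch contains $N(P)$. Thus $N(P)\subsetneq\beta$.

Suppose that $H-P$ splits into nonempty sets $H_1,H_2$ with no incidence between them. Both meet $N(P)$. Take three copies of the decomposition, restricted respectively to
$$H_1,\qquad P\cup N(P),\qquad H_2,$$
and join the three copies of $\beta$ by a path in this order. The result is a tree decomposition of $H$.

Call an old bag *broken* if all three of its copies are strictly smaller than it. The bag $\beta$ is broken. An unbroken bag survives in one copy, and its other two copies are subsets of $N(P)$, so they are smaller than $\beta$. Let $s\ge|\beta|$ be the largest size of a broken bag. Then $n_s$ decreases and no $n_i$ with $i>s$ increases, a contradiction. ∎

The next lemma shrinks a separator so that the components away from a target vertex have connected complements.

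**Lemma 6.** *Let $C$ be a region, $t\in C$ a vertex, and $Z'$ a nonempty set of vertices of $C$. A side component is a component of $C-Z'$ that is a region and avoids $t$. For a side component $P$, let $\widehat P$ be the complement in $C$ of the component of $C-P$ containing $t$. Let $Z$ consist of the vertices of $Z'$ lying in no $\widehat P$.*

*Then $Z\ne\emptyset$. Every component of $C-Z$ that is a region is either some $\widehat P$ or the component of $C-Z'$ containing $t$.*

*Proof.* If $t\in Z'$, then $t\in Z$. Otherwise, let $D$ be the component of $C-Z'$ containing $t$. The set consisting of $D$ and its neighbours in $C$ is connected and avoids every side component, so it avoids every $\widehat P$. Hence $Z\neq\emptyset$ and $D$ is a component of $C-Z$.

Every other vertex of $C-Z$ lies in an inclusion-maximal $\widehat P$. This set is connected, so it suffices to show that each of its neighbours $z\in C$ lies in $Z$.

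Such a $z$ is adjacent to $P$, so $z\in Z'$. Suppose that $z\in\widehat Q$ for a side component $Q$, necessarily different from $P$. The connected set $C\setminus\widehat P$ contains $z$ and $t$, so it meets $Q$. Since $Q$ is connected and avoids $P$, we get $Q\subseteq C\setminus\widehat P$. Thus the connected set $\widehat P\cup\{z\}$ avoids $Q$ and meets $\widehat Q$. It is therefore contained in $\widehat Q$, contradicting maximality. ∎

We build the decomposition from the top. A *position* is a pair $(C,R)$, where $C$ is a region and $R\subseteq N(C)$. The initial positions are $(C,\emptyset)$ for the components $C$ of $G$.

A *move* chooses a nonempty set $Z$ of vertices of $C$. It produces the position $(D,N(D)\cap Z)$ for every component $D$ of $C-Z$ that is a region. The move is *legal* if each such $C\setminus D$ is connected and, when $R\ne\emptyset$, contains an edge incident with $R$. Legal moves build a regular decomposition.

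**Lemma 7 (a trip to $t$).** *Let $(C,R)$ be a position in a graph of tree-width at most $k$, and let $t\in C$ be a vertex. One can make legal moves of size at most $h$, at $(C,R)$ and at all later positions containing $t$, so that every region $D$ produced satisfies*
$$|N(D)\cap C|\le h\ \text{ if }t\in D,\qquad |N(D)\cap C|\le2h\ \text{ otherwise.}$$

*Proof.* View $C$ as a graph $H$ by deleting the vertices of $N(C)$ from its edges. Then $N_H(D)=N(D)\cap C$. Take a tree decomposition of $H$ from Lemma 5.

If $R\ne\emptyset$, choose an edge $a\in C$ incident with $R$ and a bag $\beta_1$ containing all its vertices in $H$. Otherwise choose any bag $\beta_1$. Let $\beta_1,\dots,\beta_r$ be a shortest path in the tree to a bag containing $t$. For $j<r$, let $D_j$ be the component of $H-\beta_j$ containing $t$, and put $D_r=\emptyset$. The bags meeting $D_j$ lie beyond $\beta_j$ in the direction of $\beta_r$. Therefore
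$$D_j\subseteq D_{j-1},\qquad N_H(D_{j-1})\subseteq\beta_j\qquad(2\le j\le r).\tag{1}$$

The first move is $\beta_1$. It is legal by Lemma 5 and because $a$, if chosen, is a component of $H-\beta_1$ by itself. If $r>1$, the new position containing $t$ is $(D_1,N_H(D_1))$.

Suppose we are at $(D_i,N_H(D_i))$ with $i<r$. Let $E\ne\emptyset$ be the set of edges of $D_i$ incident with $N_H(D_i)$. Every path in $H$ leaving $D_i$ does so through $E$.

**Choose the least $j>i$ such that $E$ is contained in one component of $D_i\setminus D_j$.** It exists because $j=r$ qualifies.

The set $D_i\setminus D_j$ is connected. This is clear for $j=r$. For $j<r$, the set $H-D_j$ is connected by Lemma 5, so every component of $D_i\setminus D_j$ meets $E$. Also $N_H(D_j)\subseteq D_i$, because $D_j$ avoids $E$.

Apply Lemma 6 to $D_i$, $t$ and $Z'=\beta_j\cap D_i$, obtaining $Z$. The set $Z'$ is nonempty: it contains $t$ if $j=r$, and $N_H(D_j)$ otherwise.

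We claim that, for each side component $P$, some path in $D_i-P$ joins $t$ to $E$. By (1), $P$ avoids $N_H(D_{j-1})$, so there are two cases.

- *$P\subseteq D_{j-1}$.* By (1), all neighbours of $P$ in $H$ lie in $\beta_j$. So $P$ is a component of $H-\beta_j$, and $H-P$ is connected. Follow a path in $H-P$ from $t$ to $N_H(D_i)$ until it first reaches $E$.
- *$P\subseteq D_i\setminus D_{j-1}$.* Then $j-1>i$. Let $K$ be the component of $D_i\setminus D_{j-1}$ containing $P$. By minimality of $j$, some edge of $E$ is outside $K$. The set $D_i\setminus K$ is connected, since it consists of $D_{j-1}$ and components adjacent to it. It contains both that edge and $t$.

Thus each $D_i\setminus\widehat P$ is connected and meets $E$. The same holds for $D_i\setminus D_j$. By Lemma 6, the move $Z$ is legal.

If $j<r$, the new position containing $t$ is $(D_j,N_H(D_j))$, and $|N_H(D_j)|\le h$. Every other new region has its $H$-neighbourhood in $N_H(D_i)\cup Z$, which has size at most $2h$. ∎

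*Proof of Theorem 4.* We combine trips with balanced separators, as in the tree-width approximation of Robertson and Seymour [16]. The construction proceeds in phases. Each starts at a region $C$ whose neighbourhood $W=N(C)$ has size at most $4h^2$.

By the standard separator property of tree decompositions, there is a set $S$ of at most $h$ vertices such that each component of $G-S$ contains at most $|W|/2$ vertices of $W$.

If $S\cap C=\emptyset$, then $|W|\le|W|/2+h$, so $|W|\le2h$. The phase consists of one trip to an arbitrary vertex. It ends at regions with at most $4h\le4h^2$ neighbours.

Otherwise, while the current region contains a vertex of $S$, make a trip to such a vertex. Along each branch there are at most $|S\cap C|$ trips, each adding at most $2h$ neighbours. The phase ends at regions $D$ lying in one component of $G-S$. Hence
$$|N(D)|\le |W|/2+|S\setminus C|+2h\,|S\cap C|\le4h^2,$$
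and the next phase can start.

Within a phase, every bag has size at most $4h^2+2h(h-1)+h+h=6h^2$. Regions shrink at each move, so the construction terminates. ∎

## 4. From recognizable sets to grammars

The next construction is a version of the refinement argument of [4].

**Lemma 8.** *Let $L$ be recognizable. Choose for each $G\in L$ a decomposition with bags of size at most $w$. Then $L$ is generated by a grammar of width at most $w$ satisfying (R0) and (R1). This grammar is regular if the decompositions are regular, and aperiodic if $L$ is aperiodic.*

*Proof.* For each node $x$ of a chosen decomposition, order $N(C_x)$ arbitrarily. Regard $C_x\cup N(C_x)$ as a graph $G_x$ with these ports. Declare active the ports lying in $Z_p$, where $p$ is the parent of $x$. There is at least one when $p$ exists, because $C_p$ is connected.

The nonterminal of $x$ records its rank, its active positions and the $\equiv_L$-class of $G_x$. There are finitely many nonterminals.

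Give $x$ a rule with ports $N(C_x)$ and inner vertices $Z_x$. Its terminal edges are the single-edge components of $C_x-Z_x$. For each child $y$, it has an edge on $N(C_y)$ labelled with the nonterminal of $y$. Give $G$ an axiom with one rank-zero edge for each root.

Condition (R0) holds because $C_x$ is a region, and (R1) holds by construction. For a regular decomposition, the conditions on $C_x\setminus C_y$ give (R2) for the edge of $y$: replace each passage of a path through another child's region by that child's edge.

It remains to bound multiplicities. By recognizability, there are $\omega\ge2$ and $q\ge1$ with $A^{\omega+q}\equiv_LA^\omega$ for all $A$ having at most $w$ ports. If $L$ is aperiodic, take $q=1$. In each rule and axiom, replace every maximal group of $m\ge\omega$ identical parallel edges by
$$\omega+((m-\omega)\bmod q)$$
plain copies and one starred copy of period $q$. At least two plain copies remain, so each of (R0)–(R2) is preserved. Only finitely many rules and axioms are left.

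Every $G\in L$ is generated. Conversely, by induction, every graph derived from a nonterminal has the class recorded in it. Indeed, substituting equivalent graphs preserves the class, and so does changing a multiplicity by a multiple of $q$ while keeping it at least $\omega$. Thus every graph derived from an axiom is equivalent to a member of $L$, and belongs to $L$. ∎

## 5. From grammars to recognizable sets

Throughout this section, $\Gamma$ satisfies (R0) and has size $n$ and width $w$.

**Lemma 9.** *In a derivation, each $C_x$ is a region and $N(C_x)$ is the set of ports of $x$. If $\Gamma$ is regular, then $C_x\setminus C_y$ is connected for every proper descendant $y$ of $x$. In particular, regular grammars are loop-connected.*

*Proof.* The first assertion follows from (R0) by induction. For the second, let $x=x_0,\dots,x_m=y$ be the path in the derivation. Each layer $C_{x_i}\setminus C_{x_{i+1}}$ is connected by (R0) and (R2), since a nonterminal edge can be crossed through its region. For $i\ge1$, the layer contains an edge incident with an active port of $x_i$. By (R1), that port lies in the preceding layer. ∎

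### Patterns

We summarize derivations by bounded objects in which long segments are replaced by single edges.

Let $X,Y$ be nonterminals. Let $E$ be a graph with the ports of $X$ and exactly one edge, labelled $Y$. Assume that $E$ has an inner vertex and that all its inner vertices lie on this edge. For each such $X$ and $E$, introduce a *gap symbol* $\gamma$. Its language consists of the terminal graphs $A$, with the vertices of $E$ as ports, such that $X$ derives the union of $A$ and $E$.

The *gap rule* rewrites $X$ to $E$ together with a plain $\gamma$-edge on all vertices of $E$. The *anchors* of this gap edge are the inner vertices of $E$. The anchors of a terminal or nonterminal edge are all its vertices.

A *pattern* is a body that may also have gap edges and *void* vertices, which are neither ports nor inner. Its language $L(K)$ is obtained as follows.

1. Take an instance of $K$.
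2. Replace each nonterminal or gap edge by a graph in the language of its label.
3. Keep the result only if all void vertices are isolated, and delete them.

By (R0), a starred edge at a void vertex can have no copies. We always discard such edges, as well as isolated void vertices.

For a set $I$ of inner vertices and a disjoint set $J$ of non-void vertices, the *restriction* $K[I,J]$ consists of the edges having an anchor in $I$. Its inner vertices are $I$, its ports are $J$, and the other vertices of those edges are void.

A *step* either applies a rule or gap rule to a plain nonterminal edge, or *unfolds* a starred edge of period $q$ by adding $q$ plain copies. Steps never enlarge the language.

### Outlines

Fix a derivation of $G$. Let $M$ be a set of *marked* nodes that contains the root and is closed under least common ancestors. Consider an unmarked child $x$ of a marked node.

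- If no marked node lies below $x$, call $C_x$ a *tree piece*.
- Otherwise there is a unique highest marked node $y$ below $x$. Call $C_x\setminus C_y$ a *gap piece*.

The *outline* $O(M)$ is obtained from the axiom by applying the rules of the marked nodes and, for each gap piece, the corresponding gap rule. If $c$ copies of a starred edge of period $q$ must be rewritten, first unfold it $\lceil c/q\rceil$ times. This takes at most three steps per marked non-root node, and
$$G\in L(O(M))\subseteq L(\Gamma).$$

The vertices of the outline are vertices of $G$. In the expansion giving $G$, each copy of a nonterminal edge *stands for* a tree piece. Each gap edge stands for a gap piece, which contains its anchors. Copies of terminal edges stand for themselves.

For a vertex set $S$, let $M(S)$ consist of the root, the nodes creating $S$, and their least common ancestors. It has at most $2|S|$ non-root nodes, and all its pieces avoid $S$. Write $O_S=O(M(S))$. Call a terminal or nonterminal edge *central* if all its vertices lie in $S$.

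**Lemma 10.** *The components of $G-S$ containing no vertex of $O_S$ are exactly the sets for which the copies of central edges stand.*

*Proof.* Each such set is a component with no vertex of $O_S$. Conversely, let $C$ be such a component. Since $C_x$ is connected, every component of a gap piece $C_x\setminus C_y$ contains a port of $y$, which is a vertex of $O_S$. Thus $C$ meets no gap piece. It therefore contains a tree piece or a terminal edge created at a marked node. The neighbours of that piece or edge are vertices of $O_S$. They are not in $C$, so they lie in $S$. ∎

**Proposition 11.** *A loop-connected grammar generates a recognizable set. If the grammar is aperiodic, so is the set.*

*Proof.* Fix $r$. Let $G=A\oplus B\in L(\Gamma)$, glued along a set $S$ of $r$ vertices. Colour the other elements of $A$ red and those of $B$ blue. Fix a derivation and start with the marked set $M(S)$.

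For each gap piece, with path $x_0,\dots,x_m$, add marks as follows. Starting at $i=0$, find the least $j>i$ such that $C_{x_i}\setminus C_{x_j}$ has both colours. Mark $x_{j-1}$ and restart at $i=j$. Stop when no such $j$ exists.

No two starting nodes have the same nonterminal and the same colouring of ports, since they would form a disconnected loop. So at most $n3^w$ nodes are marked per gap. All gap pieces are now monochromatic. So are all tree pieces, since they are connected and avoid $S$. The resulting outline $O$ ranges over a finite set depending only on $\Gamma$ and $r$.

An edge of $O$ with a red anchor stands only for red elements, and likewise for blue. Hence an edge with anchors of both colours is starred and has no copies. An edge with no coloured anchor is central.

Let $I$ be the set of red vertices of $O$. Form a pattern $K$ by adding to $O[I,S]$:

- the plain central edges that stand for red sets;
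- each starred central edge, together with $c\bmod q$ plain copies of it, where $q$ is its period and $c$ is its number of red copies.

Then $A\in L(K)$. Moreover, $A'\oplus B\in L(O)\subseteq L(\Gamma)$ for every $A'\in L(K)$. To see this, expand the edges of $K$ as in $A'$ and the blue part as in $G$. Each starred central edge receives a multiple of its period in total.

The pattern $K$ also ranges over a finite set. Two graphs with $r$ ports that belong to the same languages $L(K)$ are therefore equivalent. This proves recognizability.

Now suppose that all periods are $1$, and let $A^m\oplus B\in L(\Gamma)$. By Lemma 10, all but boundedly many components of this graph minus $S$ come from copies of starred central edges of $O_S$. The bound depends only on $\Gamma$ and $r$. If $m$ is larger, some copy of $A$ consists entirely of such components. That copy can be deleted or duplicated without leaving $L(O_S)$. Hence $A^m\equiv_{L(\Gamma)} A^{m+1}$ for all large $m$, uniformly in $A$. ∎

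*Proof of Theorem 1.* A derivation in a grammar of width $w$ is a tree decomposition with bags of size at most $w$. So Lemma 9 and Proposition 11 give (1)⇒(2). Theorem 4 and Lemma 8 give (2)⇒(1) with the stated width. Both directions preserve aperiodicity. The Fact supplies the logical statements. ∎

## 6. Singly exponential recognizers

Let $\Gamma$ be regular. By Lemma 9, all pieces are now connected. We assign to each component of $G-S$ a *role*, drawn from a set of polynomial size for fixed $w$ and $|S|$. We then compute the possible roles bottom-up along a term.

### Roles

Fix a derivation of $G$ and a component $C$ of $G-S$. If $C$ contains a vertex of $O_S$, put
$$\rho(C)=O_S[\,C\cap V(O_S),\ N(C)\,].$$
Otherwise, let $\rho(C)$ be one plain copy of the central edge given by Lemma 10, with all its vertices as ports.

Consider a gap symbol defined by $X$ and $E$. To *open* an edge with this symbol is to replace it by a pattern $P$ such that the union of $P$ and $E$ is obtained from $X$ in at most four steps. A *refinement* consists of at most one opening followed by at most three steps. Refinements never enlarge the language.

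For a vertex $s\notin S$, the outline $O_{S\cup\{s\}}$ is a refinement of $O_S$. Indeed, let $v$ be the node creating $s$. If $v$ is marked, nothing changes. Otherwise $s$ lies in a piece $Q$.

- If $Q$ is a tree piece, we need at most an unfolding, a gap rule, and the rule at $v$.
- If $Q=C_x\setminus C_y$, let $u$ be the least common ancestor of $v$ and $y$. Open the gap using at most a gap rule from $x$ to $u$, the rule at $u$, an unfolding, and a gap rule down to $y$. If $v\ne u$, continue as for a tree piece.

Only the edge standing for $Q$ is rewritten, after unfolding it if necessary. All new vertices lie in $Q$, and all edges replacing it have an anchor in $Q$.

**Lemma 12.** *The role $\rho(C)$ does not depend on $S$.*

*Proof.* Start from $S=N(C)$ and add vertices outside $C$ one at a time. The piece $Q$ being rewritten is connected, so it lies in a component of $G-S$ other than $C$.

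The edge standing for $Q$ has no anchor in $C$, and neither do its parallel copies. Each plain edge replacing it stands for a subset of $Q$, so it has no anchor in $C$ either. Each new starred edge has a vertex in $Q$. That vertex would be void in $\rho(C)$, so the edge is discarded. No new vertex lies in $C$. Hence $\rho(C)$ is unchanged. ∎

### Splits

A *split* of a pattern $K$ consists of a partition $I_1,\dots,I_m$ of its inner vertices and subsets $J_1,\dots,J_m$ of its ports. Its *items* are:

- the restrictions $K[I_i,J_i]$, which count as plain;
- the terminal and nonterminal edges of $K$ all of whose vertices are ports. Each is viewed as a one-edge pattern, and is a plain or starred item according to its status in $K$.

We require every plain edge of $K$ to occur in exactly one item.

A *distribution* of a family of objects over a split gives exactly one object to each plain item, and a multiple of its period to each starred item. The definitions immediately give:

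> (∗) If graphs are distributed over a split of $K$, each belonging to the language of its item, then their parallel composition, with the ports of $K$, belongs to $L(K)$.

**Lemma 13.** *Let $C$ be a region of $G$ and $s\in C$ a vertex. There is a refinement $K$ of $\rho(C)$ having $s$ as an inner vertex with the following property. After $s$ is made a port, the components of $C-s$ can be distributed over a split of $K$, each going to an item equal to its role.*

*Likewise, the components of $G$ can be so distributed over a split of the axiom.*

*Proof.* Put $S=N(C)$ and $O'=O_{S\cup\{s\}}$, and let $K=O'[C\cap V(O'),S]$.

If $s$ lies in a piece $Q$ of $O_S$, then $Q\subseteq C$, and the edge standing for $Q$ occurs in $\rho(C)$. This is clear for a gap piece and for a tree piece equal to $C$. Any other tree piece in $C$ has a neighbour in $C$ and all its neighbours in $C\cup S$. Performing the refinement from $O_S$ to $O'$ inside $\rho(C)$ therefore gives $K$. If $s$ lies in no piece, then $K=\rho(C)$.

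The components $D$ of $C-s$ are components of $G-(S\cup\{s\})$. For those meeting $V(O')$, take the block $D\cap V(O')$ and the port set $N(D)$. The resulting item is $\rho(D)$ by Lemma 12. By Lemma 10, the remaining components correspond exactly to the copies of the central edges of $O'$ incident with $s$. These edges are the remaining items.

Every other plain edge of $K$ stands for a connected subset of a single $D$. Its anchors outside $S\cup\{s\}$ all lie in $D$, and there is at least one. So it occurs in exactly one item.

The argument for the axiom $O_\emptyset$ is the same. ∎

### Evaluating a term

A *candidate* is a single plain terminal or nonterminal edge on ports, or a restriction of a pattern obtained from an axiom in at most $6\ell$ steps. Its ports have distinct names in $\{1,\dots,\ell\}$. Every role with at most $\ell$ ports is a candidate once its ports are named.

A *transition* for a candidate consists of a refinement of it, an inner vertex made into a port with an unused name, and a split of the resulting pattern.

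All these patterns involve $O(\ell)$ steps and $O(w\ell)$ vertices. So there is
$$\nu=n^{O(\ell)}2^{\operatorname{poly}(w,\ell)}$$
that bounds $2^\ell$, all periods, the number of items in a split, and the numbers of candidates, transitions and splits of axioms. These objects can be listed and compared in time polynomial in $\nu$.

A *bridge* of a graph with ports is a component $C$ of the graph minus its ports, taken together with the ports $N(C)$. We label the bridges of the value of an $\ell$-term with sets of candidates, bottom-up.

- A single edge is labelled with itself.
- Parallel composition collects the labelled bridges. Permuting names renames them.
- Forgetting $s$ merges $s$ and the bridges at $s$ into one bridge. Its label contains each candidate with the right port set that has a transition, with new name $s$, over which the old bridges at $s$ can be distributed. A bridge may go only to an item in its label.

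Accept the term if its value has no ports and its bridges can be distributed in this way over a split of an axiom.

By (∗) and induction, each bridge belongs to the language of every candidate in its label. So every accepted term has its value in $L(\Gamma)$.

Conversely, suppose that the value $G$ has a derivation. The ports of each subterm are distinct vertices of $G$, and its bridges are components of $G$ minus these vertices. By Lemma 13 and induction, the label of each bridge contains its role. So the term is accepted.

### Compressing the state

It remains to store a multiset of labels using only exponentially many states. A related bound for series-parallel grammars is proved in [5]. We use an exchange argument.

Fix at most $\nu$ items, with periods at most $\nu$. Consider a family $\mathcal F$ of objects, each with a set of allowed items. An *assignment* sends every object to an allowed item, with at most one object in each plain item. Its *outcome* is the vector of counts, reduced modulo the period at each starred item. Let $\operatorname{Out}(\mathcal F)$ be the set of outcomes.

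This set determines whether a distribution exists. For a disjoint union of two families, it consists of the sums of their outcomes in which no plain count exceeds $1$.

**Lemma 14.** *There are at most $2^{O(\nu^7)}$ sets $\operatorname{Out}(\mathcal F)$.*

*Proof.* If more than $\nu$ objects allow no starred item, the set is empty. Otherwise put these objects in a *core*. For each other object, fix an allowed starred item as its *home*. For each pair of distinct items $i,j$, add to the core $\nu^4$ objects with home $i$ that allow $j$, or all of them if there are fewer. The core has at most $\nu^6+\nu$ objects.

Take any assignment. Suppose that $i,j$ are starred, with periods $q_i,q_j$. Sending home $q_iq_j$ objects that have home $i$ and are assigned to $j$ preserves the outcome. We may therefore assume that at most $\nu^4$ objects in total are away from home.

Suppose that a non-core object with home $i$ is assigned to $j\ne i$. Then $\nu^4$ core objects were chosen for $(i,j)$, and at least one of them is at home. Exchange the two objects. This preserves the outcome and the number of objects away from home. By repeating it, we bring all non-core objects home.

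Thus $\operatorname{Out}(\mathcal F)$ is a translate of the outcome set of the core. There are $2^{O(\nu^7)}$ possible cores, and at most $\nu^\nu$ translation vectors. ∎

*Proof of Theorem 2.* The state of the automaton records the current set of port names. For each $J\subseteq\{1,\dots,\ell\}$, it also records:

- whether some bridge has port set exactly $J$;
- for each split of a transition or axiom, the outcome set of these bridges over the items with port set $J$.

Parallel composition adds outcome sets. Permuting names permutes the records, since the family of transitions is closed under renaming. To forget $s$, compute the port set and label of the new bridge from the records with $s\in J$. Then reset those records and add the new bridge. Acceptance is read from the records for $J=\emptyset$.

By Lemma 14, there are $2^{\operatorname{poly}(\nu)}$ reachable states, and they can be generated in time $2^{\operatorname{poly}(\nu)}$. Complementation, product with the given tree grammar, and an emptiness test give the upper bounds for inclusion.

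For hardness, reduce from inclusion of nondeterministic tree automata, which is EXPTIME-complete [17]. Encode a ranked tree by joining each node to its $i$th child with an edge labelled $(f,i)$, where $f$ is the label of the child. Give the root a dummy parent. A transition $q\to f(q_1,\dots,q_r)$ becomes the rules
$$X_{q,i}(p)\to(f,i)(p,v),\ X_{q_1,1}(v),\dots,X_{q_r,r}(v).$$
These rules are regular, have no stars, and have width $2$. ∎

Acceptance depends only on the value of the term. So minimizing the automaton gives a recognizer algebra, in the sense of [4], within the same size bound.

## 7. Optimal width

One direction of Theorem 3 follows from Proposition 11 and the Fact. For the other, we combine Theorem 4 with a lemma of Bojańczyk and Pilipczuk.

An *elimination forest* of $G$ is a rooted forest on its vertices in which vertices sharing an edge are comparable. Its *width* is the maximum, over vertices $v$, of the number of proper ancestors of $v$ sharing an edge with the subtree of $v$. It is *reduced* if each subtree, with its incident edges, is a region. A reduced forest is a decomposition in the sense of Section 3, with $Z_v=\{v\}$.

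A *forest factor* is a nonempty union of subtrees whose roots are siblings. A *context factor* is a subtree minus a forest factor lying strictly below its root.

**Dealternation Lemma** [3]. *For each $w$ there are $f,g$ with the following property. Given a rooted tree decomposition of $G$ of width at most $w$, let $V_x$ be the set of vertices whose highest bag is at or below $x$. Then $G$ has an elimination forest, of width equal to the tree-width of $G$, in which each $V_x$ has a partition into at most $f$ factors. Moreover, for each node, the partitions of all but at most $g$ of its children use only forest factors.*

For hypergraphs, apply the lemma after replacing each edge by a clique.

Call an elimination forest *$b$-tame* if the following holds. For every set $S$ of at most $2k$ vertices and every union $U$ of components of $G-S$, membership in $U$ changes at most $b$ times along each root-to-leaf path.

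**Lemma 15.** *For each $k$ there is $b$ such that every graph of tree-width at most $k$ has a reduced $b$-tame elimination forest of width at most $k$.*

*Proof.* We may treat the components of $G$ separately, so assume that $G$ is connected. Apply the Dealternation Lemma to the regular decomposition from Theorem 4, obtaining a forest $F$.

Fix $S$, $U$ and a root-to-leaf path $\pi$ of $F$. In the regular decomposition, mark the root, the nodes $x$ with $Z_x\cap S\neq\emptyset$, and their least common ancestors. Form pieces as in Section 5. There are at most $4k+1$ marked nodes and at most $4k$ gap pieces. Each piece is connected and avoids $S$, so it lies inside or outside $U$.

A factor meets $\pi$ in an interval. Hence each piece meets $\pi$ in at most $2f$ intervals. A union of forest factors that meets $\pi$ contains its leaf. So at most $g+1$ tree pieces of any one marked node meet $\pi$. Finally, at most $(4k+1)(k+1)$ vertices lie in no piece. These bounds give $b$ depending only on $k$.

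To make $F$ reduced, note that every region has a vertex $v$ that is an $F$-ancestor of all its other vertices. Starting with $G$, take this vertex as the root and recurse on the regions left by deleting it. Ancestors in the new forest are ancestors in $F$. Thus the width does not grow. Every new root-to-leaf path is a subsequence of an old one, so tameness is preserved. ∎

*Proof of Theorem 3.* Let $L$ be CMSO-definable, of tree-width at most $k$. For each $G\in L$ and each reduced $b$-tame elimination forest of $G$ of width at most $k$, add to $G$ an edge with a fresh label from every non-root vertex to its parent. Let $L^+$ be the set of resulting graphs.

The conditions on the forest are expressible in MSO. So $L^+$ is CMSO-definable, and MSO-definable if $L$ is. In a reduced forest, the parent of $v$ already shares an edge with the subtree of $v$. Hence the new edges enlarge no bag, and $L^+$ has tree-width at most $k$.

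Apply Lemma 8 to $L^+$, using the encoded forests as decompositions. The grammar has width at most $k+1$, and it is aperiodic if $L$ is MSO-definable.

Each rule has one inner vertex. If the rule has ports, exactly one is active, and the unique parent edge of the rule goes from the inner vertex to that port. By (R1), in *every* derivation the parent edges describe the derivation tree without its root. The derived graph belongs to $L^+$, so this forest is $b$-tame.

Erase the parent edges from the rules. The resulting grammar generates $L$. It still satisfies (R0), because the forests were reduced.

Suppose that it has a disconnected loop $x,y$. Every element of $C_x\setminus C_y$ is connected, within that set, to the inner vertex of a node on the path from $x$ to $y$, with $y$ excluded. So both colours occur among these vertices.

Repeat the loop $m$ times and colour every copy like the original. The colourings agree on the ports. Let $S$ consist of the upper ports of the first copy and the lower ports of the last, so that $|S|\le2k$. The red elements created in the copies and lying outside $S$ form a union $U$ of components of the derived graph minus $S$.

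At most $k$ copies create a vertex of $S$. In each other copy, membership in $U$ changes along the path through the copies. Taking $m>b+k$ contradicts tameness. So the grammar is loop-connected. ∎

**Two remaining questions.** We do not know whether the width $6(k+1)^2$ in Theorem 1 can be made linear in $k$. Theorem 2 is proved for regular grammars, and we leave open the exact complexity of inclusion for loop-connected grammars.
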